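\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[top=2.5cm, bottom=2cm, left=2cm, right=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathfrak{O}}
\newcommand{\OL}{\mathfrak{O}_{L}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}

\title[Hopf-Galois module structure of radical extensions]{Hopf-Galois module structure of radical extensions of arbitrary degree and ramification}
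\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L/K$ be a radical extension of number fields of degree $n$, generated by any number of radicals and possibly wildly ramified. The radicals define a Hopf-Galois structure on $L/K$. For each prime of $K$ that is unramified over $\Q$, including those above $2$, we determine exactly when $\OL$ is free over its associated order at that prime. We deduce a necessary and sufficient condition for global freeness whenever the primes dividing $n$ are unramified in $K$. The tame case of prime degree is a theorem of Truman. For $\Q(\sqrt[n]{a})$, with $a$ squarefree and $n$ arbitrary, the criterion is a single congruence on $a$.
\end{abstract}

\maketitle

\section{Introduction}

If a Hopf algebra $H$ gives a Hopf-Galois structure on an extension of number fields $L/K$, then the ring of integers $\OL$ is a module over its associated order $\A=\{h\in H : h\cdot\OL\subseteq\OL\}$, and one may ask whether this module is free (see \cite{Childs}). We consider this question for \emph{radical extensions}, by which we mean extensions
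\[ L=K(\alpha_1,\ldots,\alpha_r),\qquad \alpha_j^{n_j}\in K,\qquad [L:K]=n=n_1\cdots n_r. \]
The monomials in the $\alpha_j$ grade $L$ by the group $\Gamma=\prod_j\Z/n_j$, and the grading gives a Hopf-Galois structure whose Hopf algebra is dual to $K[\Gamma]$. For a Kummer extension this is the classical structure, and in prime degree it is the only one.

For tame Kummer extensions, criteria for freeness are due to G\'omez Ayala \cite{GA} in prime degree and to Del Corso and Rossi \cite{DCR} in general. Truman \cite{Truman} treated tame non-normal radical extensions of prime degree $p$, with $p$ unramified in $K$. Prestidge \cite{Prestidge} extended this to further tame families, among them those generated by several $p$th roots. In the wild case, Gil-Mu\~noz \cite{GM1} proved freeness when $\OL$ has an integral basis of eigenvectors for $H$. The problem for $p$-adic fields of relative degree $p$ is solved in \cite{BBF,GM2}.

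Here we keep Truman's hypothesis on the base field, that the primes dividing the degree are unramified in it, and solve the problem with no restriction on the degree, the number of radicals or the ramification of $L/K$. Most of the work concerns local freeness. For example, if $L=K(\sqrt[n]{a})$ with $n$ odd, then $\OL$ is locally free exactly when, for each prime $p\mid n$ and each $\p\mid p$, either $p\nmid v_\p(a)$ or $n\mid v_\p(a)$. Above $2$ there are several exceptional families, all of which we determine. The passage from local to global freeness is valid over every number field, and in prime degree it removes the hypothesis on $K$ as well. In composite degree we do not classify local freeness at divisors of $n$ that ramify over $\Q$.

In section \ref{s:old} we recall the criteria of G\'omez Ayala and Truman and adapt their ideals to wild ramification. Section \ref{s:HGS} describes the Hopf-Galois structure and reduces the local problem to a question about radicals of units. Section \ref{s:ram} contains the facts about ramification and integral bases that we need. We classify the free cases for radicals of units in section \ref{s:units}, and in general in section \ref{s:local} (theorem \ref{t:local}). Section \ref{s:global} gives the global criterion (theorem \ref{t:global}) and applies it to pure fields (corollary \ref{c:pure}).

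\section{The criteria of G\'omez Ayala and Truman}\label{s:old}

Let $L=K(\alpha)$ be tame of prime degree $p$, with $a=\alpha^p\in\OO_K$, and put $\mathfrak b_j=\prod_\p\p^{\lfloor jv_\p(a)/p\rfloor}$ for $0\le j<p$. Suppose that $K$ contains a primitive $p$th root of unity \cite{GA}, or that $p$ is unramified in $K$ \cite{Truman}. Then $\OL$ is locally free over $\A$. It is free if and only if, for some such $\alpha$, the $\mathfrak b_j$ have generators $b_j$ with $\sum_j\alpha^j/b_j\equiv0\pmod{p\OL}$.

At wild primes these ideals need a correction. Let $L/K$ be any extension of number fields of degree $n$, with different $\D_L$, and let $\alpha\in L^\times$ satisfy $\alpha^n\in K$. We put
\begin{equation}\label{e:b}
v_\p(\alpha)=\frac{v_\p(\alpha^n)}{n},\qquad d_\p=\min_{\PP\mid\p}\frac{v_\PP(\D_L)}{e(\PP/\p)},\qquad \mathfrak b(\alpha)=\prod_\p\p^{\lceil v_\p(\alpha)-d_\p\rceil}.
\end{equation}

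\begin{lemma}\label{l:b}
We have $\Tr_{L/K}(\alpha^{-1}\OL)=\mathfrak b(\alpha)^{-1}$. If $\p$ is tame in $L$, then $v_\p(\mathfrak b(\alpha))=\lfloor v_\p(\alpha)\rfloor$.
\end{lemma}
\begin{proof}
Locally at $\p$, the trace lies in $\p^j$ if and only if $\alpha^{-1}\p^{-j}\subseteq\D_L^{-1}$, that is, $j\le d_\p-v_\p(\alpha)$. In the tame case $d_\p=1-1/e(\PP/\p)$ for some $\PP$, and $e(\PP/\p)v_\p(\alpha)\in\Z$.
\end{proof}

\section{The Hopf-Galois structure on a radical extension}\label{s:HGS}

Since we shall complete, we work with algebras. A \emph{radical algebra} over a field $K$ of characteristic zero is a commutative algebra $L=\bigoplus_{\gamma\in\Gamma}L_\gamma$, graded by an abelian group of finite order $n$, in which $L_\gamma=K\alpha_\gamma$ for an invertible element $\alpha_\gamma$. It is a product of fields, which we call its \emph{factors}. We write $y_\gamma$ for the component of $y$ in $L_\gamma$. For $S\subseteq\Gamma$ we put $L_S=\bigoplus_{\gamma\in S}L_\gamma$ and write $\one_S$ for the characteristic function of $S$.

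The Hopf algebra $H=\Map(\Gamma,K)$ acts by $f\cdot y=\sum f(\gamma)y_\gamma$. This is a Hopf-Galois structure, because the maps $y\mapsto\alpha_\delta y_\gamma$ form a basis of $\mathrm{End}_K(L)$. The trace $\Tr=\Tr_{L/K}$ kills $L_\gamma$ for $\gamma\ne0$. Hence, with $f^*(\gamma)=f(-\gamma)$,
\begin{equation}\label{e:trace}
y_\gamma=n^{-1}\alpha_\gamma\Tr(y/\alpha_\gamma),\qquad \Tr((f\cdot y)z)=\Tr(y(f^*\cdot z)).
\end{equation}
A \emph{point} of $L$ is a $K$-algebra map $\ph:L\to\overline K$. The group $N=\Hom(\Gamma,\overline K^\times)$ permutes the points simply transitively, by $(\nu\ph)(\alpha_\gamma)=\nu(\gamma)\ph(\alpha_\gamma)$. If $f\in H$ has Fourier expansion $\sum_{\nu\in N}c_\nu\nu$, then
\begin{equation}\label{e:fourier}
\ph(f\cdot y)=\sum_\nu c_\nu\,(\nu\ph)(y).
\end{equation}
A character with values in $K$ lies in $H$ and acts as an automorphism of $L$.

Now let $K$ be complete for a normalized discrete valuation $v$, with valuation ring $\OO$, maximal ideal $\p$, and residue field $\F$ of characteristic $p$. Let $\OL$ and $\M=\Map(\Gamma,\OO)$ be the maximal orders of $L$ and $H$. We call a full lattice $\Lambda\subset L$ \emph{free} if it is free over its associated order in $H$, and similarly for lattices in $L_S$. An element $x\in\Lambda$ is \emph{primitive} if $x_\gamma$ generates $\one_\gamma\Lambda$ for every $\gamma$, that is, if none of the linear forms
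\[ \lambda_\gamma:\Lambda\longrightarrow \one_\gamma\Lambda/\p\one_\gamma\Lambda\cong\F \]
vanishes at $x$. Such elements exist if $\F$ is infinite. We partition $\Gamma$ into the \emph{blocks} of $\Lambda$ by putting $\gamma$ and $\delta$ together when $\lambda_\gamma$ and $\lambda_\delta$ are proportional. The first part of the next lemma is a standard device (see \cite{GM2}).

\begin{lemma}\label{l:free}
If $L=H\cdot x$ and $\A_x=\{f\in H: f\cdot x\in\Lambda\}$ is a subring of $H$, then $\Lambda$ is free. Conversely, if $\Lambda$ is free, with associated order $\A$, then:
\begin{enumerate}
\item its generators are its primitive elements, and $\A=\A_x$ for each of them;
\item $\one_S\in\A$ for each block $S$, and forms $\lambda_\gamma$ from distinct blocks are linearly independent;
\item $\one_S\Lambda$ is free for every nonempty $S\subseteq\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
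The first assertion holds because $\Lambda=\A_x\cdot x$. Suppose that $\Lambda=\A\cdot x$. Then $x$ is primitive, as $\A\subseteq\M$, and $u\cdot x\in\Lambda$ is primitive exactly when $u\in\A\cap\M^\times=\A^\times$. This gives (1). On identifying $\Lambda$ with $\A$, the $\lambda_\gamma$ become the ring maps $f\mapsto f(\gamma)\bmod\p$. So the blocks correspond to the maximal ideals of $\A$, and (2) holds because $\A$ is a product of local rings. Finally, $\one_S\Lambda$ is cyclic over $\one_S\A$.
\end{proof}

For a prime $\p$ of a number field $K$, let $\breve K_\p$ be the completion of the maximal unramified extension of $K_\p$. Rings of integers and associated orders commute with base change from $K_\p$ to $\breve K_\p$. Freeness is also unaffected, by faithfully flat descent, since an invertible module over a semilocal ring is free. \emph{Until theorem \ref{t:local} we therefore take $K$ complete and $\F$ algebraically closed.}

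Put $v(y)=\min_\ph v(\ph(y))$ for $y\in L$. For homogeneous $y$ the numbers $v(\ph(y))$ all agree, and we get a homomorphism $\bar v:\Gamma\to\Q/\Z$, $\gamma\mapsto v(\alpha_\gamma)$. Let $\Gamma_p$ be the Sylow $p$-subgroup of $\Gamma$, and put
\[ e=|\bar v(\Gamma)|,\qquad P=\Gamma_p\cap\ker\bar v,\qquad \I_s=\{y\in L_P: v(y)\ge s\}. \]
A subgroup $S$ is \emph{split} if $K$ is a factor of $L_S$, or equivalently if $L_S\cong K[S]$ as graded algebras.

\begin{proposition}\label{p:reduce}
The lattice $\OL$ is free if and only if
\begin{itemize}
\item[(G)] $\OL=\bigoplus_{\gamma\in\Gamma/P}(\OL\cap L_{\gamma+P})$, and
\item[(F)] $\I_s$ is free for every $s\in\frac1e\Z$.
\end{itemize}
Condition {\rm(G)} holds if $p\nmid e$. Both conditions hold if $P=0$, or if $e=1$ and $P$ is split.
\end{proposition}
\begin{proof}
We have $\OL\cap L_{\gamma+P}=\alpha_\gamma\I_{-v(\alpha_\gamma)}$, so under (G) freeness is equivalent to (F). Each $\one_{\gamma+\Gamma_p}$ is an $\OO$-linear combination of characters of order prime to $p$, and so preserves $\OL$. This gives (G) if $p\nmid e$. It also does so if $P=0$, for then the nonzero components of an element of $L_{\gamma+\Gamma_p}$ have distinct valuations. Condition (F) is trivial if $P=0$.

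By lemma \ref{l:free}(2), freeness implies (G) provided that $\bar v$ is constant on the blocks of $\OL$. Let $z_\gamma$ generate $\D_L^{-1}\cap L_{-\gamma}$, so that $\lambda_\gamma(y)=\Tr(z_\gamma y)\bmod\p$. If $\gamma$ and $\delta$ share a block, then $z_\gamma-cz_\delta\in\p\D_L^{-1}$ for some $c\in\OO^\times$, whereas $z_\gamma\notin\p\D_L^{-1}$. Thus $v(\ph(z_\gamma-cz_\delta))>v(\ph(z_\gamma))$ for some $\ph$, and so $v(z_\gamma)=v(z_\delta)$.

Finally, let $L_P=K[P]$, and let $x$ be the idempotent of the trivial character. By \eqref{e:fourier} the values of $f\cdot x$ at the points of $L_P$ are the Fourier coefficients of $f$. The functions with integral Fourier coefficients form a ring, so $\I_0$ is free.
\end{proof}

\section{Ramification and local integral bases}\label{s:ram}

\emph{From now on we assume also that $v(p)=1$.} Then $\OO^\times\cong\F^\times\times(1+p\OO)$ and $(1+p\OO)^{p^j}=1+p^{j+1}\OO$, even for $p=2$. We write $\zeta_m$ for a primitive $m$th root of unity, and $i=\zeta_4$.

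\begin{lemma}\label{l:max}
Let $F/K$ be finite, let $u\in F$ satisfy $v(u-1)>0$, and let $q>1$ be a power of $p$. Then $\OO_F[z]/(z^q-u)$ is a maximal order if and only if $u-1$ is a uniformizer of $F$. In that case it is a valuation ring with uniformizer $z-1$.
\end{lemma}
\begin{proof}
Let $\mathfrak m=(\pi_F,z-1)\subset\OO_F[z]$, with $\pi_F$ a uniformizer. The order is local, and is regular exactly when $z^q-u\notin\mathfrak m^2$. Now $z^q-u\equiv1-u\pmod{\mathfrak m^2}$. If $u-1$ is a uniformizer, the polynomial is Eisenstein in $z-1$.
\end{proof}

In the rest of this section and in the next we suppose that $\Gamma=P$. We normalize the $\alpha_\gamma$ so that $v(\alpha_\gamma-1)>0$, which determines them up to $1+p\OO$. For a point $\ph$ we put
\[ P_\ph=\{\gamma:\ph(\alpha_\gamma)\in K\},\qquad Q_\ph=P/P_\ph,\qquad d(\ph)=v(\D_{\ph(L)}), \]
and we let $d=\min_\ph d(\ph)$. A subgroup is split exactly when it lies in some $P_\ph$. For related calculations with a single radical over $\Q$, see \cite{Viviani}.

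\begin{proposition}\label{p:diff}
Suppose that $p=2$ or $\zeta_p\notin\ph(L)$, and that $Q=Q_\ph$ has exponent $p^m>1$. If $\gamma$ has order $p^j>1$ in $Q$, then $v(\ph(\alpha_\gamma)-1)=p^{-j}$. Moreover $[\ph(L):K]=|Q|$ and
\[ d(\ph)=m+\frac1{p-1}-\eta(Q),\quad\text{where}\quad \eta(Q)=\frac{p}{(p-1)|Q|}+\sum_{j=1}^{m-1}\frac1{|p^jQ|}\in\Big(0,\frac1{p-1}\Big]. \]
\end{proposition}
\begin{proof}
The element $\ph(\alpha_\gamma)^{p^j}\in1+p\OO$ is not a $p$th power in $K$, since otherwise the hypothesis would put $\ph(\alpha_\gamma)^{p^{j-1}}$ in $K$. Lemma \ref{l:max} gives the first assertion, and shows that $K(\ph(\alpha_\gamma))$ has degree $p^j$ and discriminant of valuation $jp^j$.

Consider the $Q$-graded algebra $L'=L\otimes_{L_{P_\ph},\ph}K$. The permutation representation of the absolute Galois group on the points of $L'$ is a sum of eigenlines for $\Hom(Q,\overline K^\times)$, indexed by $Q$. For a cyclic subgroup $C\subseteq Q$, let $W_C$ be the sum of the lines indexed by the generators of $C$. It is Galois stable, and $\bigoplus_{C'\subseteq C}W_{C'}$ is the permutation representation of $L'_C$, which we have just seen to be a field. So if $|C|=p^j>1$, then $W_C$ has no invariants and has Artin conductor
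\[ jp^j-(j-1)p^{j-1}=\Big(j+\frac1{p-1}\Big)\dim W_C. \]
It follows that $L'$ is a field, hence equal to $\ph(L)$, and that
\[ |Q|\,d(\ph)=\sum_{0\ne\gamma\in Q}\Big(\log_p\mathrm{ord}(\gamma)+\frac1{p-1}\Big). \]
This is the stated formula, because the proportion of elements of order exceeding $p^j$ is $1-1/|p^jQ|$. The bound on $\eta(Q)$ follows from $|p^jQ|\ge p^{m-j}$.
\end{proof}

\begin{proposition}\label{p:min}
If $p$ is odd, there is a point $\ph_0$ with $d(\ph_0)=d$ and $\zeta_p\notin\ph_0(L)$.
\end{proposition}
\begin{proof}
Choose $\iota\in G=\mathrm{Gal}(\overline K/K)$ inverting all $p$-power roots of unity. As $|N|$ is odd, $\iota$ fixes a point $\ph_0$, and then $\zeta_p\notin\ph_0(L)$. Let $V$ be normal in $G$, and let $\sigma\in V$, with $\sigma\ph_0=\nu\ph_0$. Then $\sigma'=\iota\sigma\iota^{-1}$ sends $\ph_0$ to $\nu^{-1}\ph_0$ and acts on $N$ as $\sigma$ does. So $\sigma\sigma'^{-1}$ acts on the points as translation by $\nu^2$, and a power of it acts as translation by $\nu$. Hence $|V\ph|\ge|V\ph_0|$ for all $\ph$. Apply this to the upper ramification groups in the formula $d(\ph)=\int_{-1}^\infty(1-|G^u\ph|^{-1})\,du$, which expresses the discriminant as an Artin conductor \cite[Chapter VI]{Serre}.
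\end{proof}

Suppose next that $P=\Z/p^k$, so that $L=K[z]/(z^{p^k}-a)$ with $a\in1+p\OO$. Let $t\le k$ be maximal such that $a=w^{p^t}$ with $w\in1+p\OO$, and put $q=p^{k-t}$ and $y=z^q/w$. The largest split subgroup is $qP$, and $L_{qP}=K[y]$. We identify the $H$-modules $H$ and $L$ by
\[ f\longmapsto p^{-t}\sum_{0\le j<p^k}f(j)\,z^j/w^{\lfloor j/q\rfloor}, \]
and we regard functions on quotients of $P$ as functions on $P$.

\begin{proposition}\label{p:cyclic}
With this notation, $\OL=\bigoplus_{0\le j<q}z^j\OO_{K[y]}$ is identified with the ring
\[ \B_q=\sum_{h=0}^tp^h\Map(\Z/qp^h,\OO), \]
and so is free. The factors of $L$ are the fields $F_c$ $(0\le c\le t)$ of degree $q$ over $K(\zeta_{p^c})$ in which $y=\zeta_{p^c}$, and $\OO_{F_0}=\Map(\Z/q,\OO)$. If $q>1$, then $z-1$ is a uniformizer of each $F_c$.
\end{proposition}
\begin{proof}
Let $q>1$ and $\zeta^{p^t}=1$. Then $\zeta w-1$ is a uniformizer of $K(\zeta)$: this is clear if $\zeta\notin K$, and follows from the maximality of $t$ if $\zeta\in K$. So lemma \ref{l:max} applies over each factor of $K[y]$. The maximal order of $K[y]$ is generated as an $\OO[y]$-module by the idempotents attached to the subgroups of $\langle y\rangle$. The subgroup of index $p^h$ contributes the $h$th term of $\B_q$.
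\end{proof}

Two further lemmas are needed when $p=2$.

\begin{lemma}\label{l:sandwich}
Let $p=2$, and let $\B$ be a finite product of rings $\B_q$, with maximal order $\M$. A lattice $\Lambda$ with $2\B\subseteq\Lambda\subseteq\B$ and $\M\Lambda=\M$ that has only one block is free.
\end{lemma}
\begin{proof}
A primitive element is a unit of $\B$. After dividing by it, we have $\Lambda=\OO+(\Lambda\cap2\M)$. The definition of $\B_q$ gives $(\B\cap2\M)^2\subseteq2\B$, since $h+h'\ge\max(h,h')+1$ for $h,h'\ge1$. So $\Lambda$ is a ring.
\end{proof}

\begin{lemma}\label{l:fourth}
Let $p=2$. For $j=1,2$ let $\theta_j\in\OO^\times$ and $\beta_j\in\overline K$ satisfy $\beta_j^4\in1+2\theta_j^4+4\OO$. Put $U_j=(\beta_j-1)/\theta_j$ and
\[ X=U_1,\qquad Y=U_2-U_1,\qquad \kappa=\theta_1^{-1}+\theta_2^{-1},\qquad W=\kappa X+\theta_2^{-1}Y. \]
Then $v(X)=1/4$ and $Y^2\equiv X^2W\pmod2$. Also $v(Y)\ge3/8$, with equality if $\kappa$ is a unit.
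\end{lemma}
\begin{proof}
Expanding $\beta_j^4$ gives $v(U_j)=1/4$ and $U_j^4\equiv2(1+\theta_j^{-2}U_j^2)\pmod4$. As $W=U_1/\theta_1+U_2/\theta_2$, we obtain
\[ Y^4\equiv U_1^4+U_2^4\equiv2W^2\equiv X^4W^2\pmod 4. \]
Integers whose squares agree modulo $4$ agree modulo $2$. The resulting congruence gives the assertions about $v(Y)$.
\end{proof}

\section{Radicals of units}\label{s:units}

We continue to suppose that $\Gamma=P$.

\begin{lemma}\label{l:blocks}
Let $\mathfrak a$ be a fractional ideal of $\OL$, and put $\mathfrak c=\{z\in L:\Tr(z\mathfrak a)\subseteq p\Tr(\mathfrak a)\}$. The blocks of $\mathfrak a$ are the cosets of the subgroup $S=\{\gamma:\alpha_\gamma-1\in\mathfrak c\}$. If $\mathfrak a$ is free, then $P/S$ is cyclic.
\end{lemma}
\begin{proof}
By \eqref{e:trace}, the forms $\lambda_\gamma$ can be scaled so that, for $c_\gamma\in\OO$, we have $\sum c_\gamma\lambda_{-\gamma}=0$ exactly when $\sum c_\gamma\alpha_\gamma\in\mathfrak c$. The fractional ideal $\mathfrak c$ contains $p$ but not $1$. So $\alpha_\gamma-c\alpha_\delta\in\mathfrak c$ forces $c\equiv1\pmod p$, and the first assertion follows. Suppose that $\gamma,\delta$ generate $(\Z/p)^2$ in $P/S$. Then $(\alpha_\gamma-1)^p$ and $(\alpha_\delta-1)^p$ lie in $\mathfrak c$. Comparing valuations in each factor, so does $(\alpha_\gamma-1)^{p-1}(\alpha_\delta-1)$. This is a linear relation between forms from distinct blocks, so $\mathfrak a$ is not free.
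\end{proof}

For $\mathfrak a=\OL$ we have $\Tr(\OL)=p^{\lfloor d\rfloor}\OO$, and so
\begin{equation}\label{e:c}
\mathfrak c=\{z: v(\ph(z))\ge\lfloor d\rfloor+1-d(\ph)\text{ for all }\ph\}.
\end{equation}

\begin{proposition}\label{p:oneblock}
Suppose that $\OL$ is free with only one block, and that $P$ is not split. Then $p=2$, and $Q_\ph$ is elementary abelian of rank at least $2$ whenever $d(\ph)=d$.
\end{proposition}
\begin{proof}
Take $\ph$ with $d(\ph)=d$, as in proposition \ref{p:min} if $p$ is odd. Let $Q=Q_\ph\ne0$ have exponent $p^m$. By lemma \ref{l:blocks}, \eqref{e:c} and proposition \ref{p:diff},
\[ p^{-m}\ge\frac{p-2}{p-1}+\eta(Q). \]
Hence $p=2$. If $m=1$ we get $|Q|\ge4$, as required. Suppose that $m\ge2$. Then $|2^{m-1}Q|>2^m$, so $Q$ contains $(\Z/4)^2$.

The factor $F=\ph(L)$ is $Q$-graded and stable under $\Map(Q,K)\subseteq H$. Choose $x\in\OO_F$ whose trace generates $\Tr(\OO_F)=\Tr(\OL)$. As there is one block, $x$ is primitive in $\OL$. Hence $\A=\A_x$ and $\OO_F=\A_Q\cdot x$, where $\A_Q=\A\cap\Map(Q,K)$.

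Let $F'=K(\beta_1,\beta_2)\subseteq F$ correspond to the subgroup $(\Z/4)^2$, the $\beta_j$ being normalized homogeneous units. Let $R=\OO[\beta_1,\beta_2]$, with residue map $\epsilon:R\to\F$. We use the notation of lemma \ref{l:fourth}. The elements $\theta_1,\theta_2,\kappa$ are units, because $\beta_1^4$, $\beta_2^4$ and their product are nonsquares. Put $Z=Y^2-X^2W\in R\cap2\OO_F$. As $v(X^2Y)=7/8<1$, there is a linear form $\mu:\OO_F\to\OO$ with $\mu(X^2Y)=1$.

Put $\ell(z)=\Tr(xz)/\Tr(x)$. By lemma \ref{l:blocks}, $\ell$ reduces to $\epsilon$ on $R$. Since $2\Tr(x)\D_F^{-1}\subseteq\OO_F$, we have $2\mu(z)=\Tr(yz)/\Tr(x)$ for some $y\in\OO_F$. Write $y=h\cdot x$ with $h\in\A_Q$. Then $h^*=2f$, where $\mu(z)=\ell(f\cdot z)$; taking $z$ homogeneous shows that $f$ has values in $\OO$. As $h$ preserves $\OO_{F'}=\OO_F\cap F'$, its adjoint $2f$ preserves
\[ 8\D_{F'}^{-1}=\{z\in F':v(z)\ge3/8\}. \]
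This ideal contains $ZY/2$. So $f\cdot(ZY)\in R$ has valuation at least $3/8$, and hence lies in $(2,X^2,Y)R$.

Let $\partial:(\Z/4)^2\to\F$ be the additive function with value $\theta_j\bmod 2$ at the degree of $\beta_j$. It acts on $R/2R$ as a derivation commuting with $f$, with $\epsilon(\partial X)=1$ and $\epsilon(\partial Y)=0$. Thus $\epsilon\partial$ kills $(2,X^2,Y)R$, and
\[ 0=\epsilon\big(\partial(f\cdot ZY)\big)=\epsilon\big(f\cdot\partial(ZY)\big)=\mu(\partial(ZY))\quad\text{in }\F. \]
But $\partial(ZY)=Z\,\partial Y+X^2Y\,\partial W\equiv\kappa X^2Y\pmod{2\OO_F}$, so the right-hand side is $\kappa\neq0$. This is a contradiction.
\end{proof}

Until proposition \ref{p:units} let $p=2$. We call a subgroup $E\subseteq P$ \emph{negligible} if it is split and $2E=0$, so that $L_E\cong K^{|E|}$. If $P=C\oplus E$ with $E$ negligible, then the lattice $\I_s$ for $P$ is the tensor product of that for $C$ with the free lattice $\OO_{L_E}$. By lemma \ref{l:free}(3), one is free exactly when the other is. We call $C$ \emph{exceptional} if $2C$ is maximal among the split subgroups of $C$, and $C$ is isomorphic to one of
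\[ (\Z/2)^r,\quad \Z/4\oplus(\Z/2)^{r-1}\quad(r\ge2),\qquad \Z/2^k\oplus\Z/2\quad(k\ge3),\qquad(\Z/4)^2. \]

Suppose that $Q_\ph\cong(\Z/2)^r$ with $r\ge1$. Then $F=\ph(L)$ is Galois over $K$, with group $T=\Hom(Q_\ph,\pm1)\subset H$, and $d(\ph)=2-2^{1-r}$. So $F/K$ is weakly ramified, $\Tr(\PP_F)=2\OO$ and $\Tr(\PP_F^2)=4\OO$. In a totally and weakly ramified Galois $p$-extension with perfect residue field, every uniformizer freely generates the maximal ideal over the integral group ring \cite[Theorem 5.2]{Johnston}. As $\OO_F=\OO+\PP_F$, each uniformizer $\pi$ of $F$ satisfies
\begin{equation}\label{e:weak}
\OO_F=\A_T\cdot\pi,\qquad\text{where }\A_T=\OO[T]+\OO\,\Sigma/2\text{ and }\Sigma=\sum_{\tau\in T}\tau.
\end{equation}

Suppose now that $2P$ is a maximal split subgroup of $P$, say $2P=P_\ph$, and that $Q=P/2P$ has rank $r\geq2$. For $\nu^4=1$ we have $Q_{\nu\ph}=Q$, and the factor $F_\nu=(\nu\ph)(L)$ depends only on $\nu T$. Every other point $\ph'$ has $d(\ph')\ge2$. By \eqref{e:c}, $\OL$ has only one block, and a uniformizer $\pi_\nu$ of $F_\nu$ is primitive. Fix one for each $F_\nu$, and put
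\[ \ell_\nu(z)=\frac{\Tr(\pi_\nu z)}{\Tr(\pi_\nu)},\qquad f_\nu(\gamma)=\frac{\ell_\nu(\alpha_\gamma)}{\ell_1(\alpha_\gamma)}=1+2g_\nu(\gamma),\qquad c_{\nu,\nu'}=\frac{f_\nu f_{\nu'}}{f_{\nu\nu'}}. \]
On $\OL$ the form $\ell_\nu$ reduces to the residue map of $F_\nu$, so $g_\nu\in\M$. By \eqref{e:trace}, $f_\nu^*\cdot\pi_1\in\OO^\times\pi_\nu$. Also $f_\nu(\gamma+\delta)=\nu(\delta)f_\nu(\gamma)$ for $\delta\in2P$, so $c_{\nu,\nu'}\in1+2\Map(Q,\OO)$. Define additive functions $\partial,\chi_\nu:P\to\F$ by
\[ \ph(\alpha_\gamma)^2\equiv1+2\partial(\gamma)^2\pmod4,\qquad\nu(\gamma)^2=(-1)^{\chi_\nu(\gamma)}. \]

\begin{lemma}\label{l:polar}
With $g=g_\nu$ and $\chi=\chi_\nu$ we have, in $\F$,
\[ g(\gamma+\delta)-g(\gamma)-g(\delta)=\chi(\gamma)\partial(\delta)+\partial(\gamma)\chi(\delta)+\chi(\gamma)\chi(\delta). \]
\end{lemma}
\begin{proof}
In $F_\nu$ we have $\alpha_\gamma^2=1+2c$, where $c\in\OO$ has residue $(\partial+\chi)(\gamma)^2$, and $(\alpha_\gamma-1)^2=2(c-(\alpha_\gamma-1))$. So $(\alpha_\gamma-1)(\alpha_\delta-1)/2$ has residue $b=(\partial+\chi)(\gamma)\,(\partial+\chi)(\delta)$. Hence
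\[ \frac{\ell_\nu(\alpha_\gamma\alpha_\delta)}{\ell_\nu(\alpha_\gamma)\ell_\nu(\alpha_\delta)}\equiv1+\ell_\nu\big((\alpha_\gamma-1)(\alpha_\delta-1)\big)\equiv1+2b\pmod4. \]
Now divide by the same congruence for $\nu=1$.
\end{proof}

We shall also use, for $\nu\in N$ of order $4$, the $\pm1$-valued function
\[ s_\nu=\tfrac{1+i}2\nu+\tfrac{1-i}2\nu^{-1}\in H. \]

\begin{proposition}\label{p:nec}
Under the hypotheses of proposition \ref{p:oneblock}, $P$ is the direct sum of an exceptional subgroup and a negligible subgroup.
\end{proposition}
\begin{proof}
Take $\ph$ with $d(\ph)=d$, so that $Q_\ph\cong(\Z/2)^r$ with $r\ge2$. A uniformizer $\pi$ of $\ph(L)$ is primitive, so $\A=\A_\pi$. By \eqref{e:weak}, $\A\cap\Map(Q_\ph,K)=\A_T$.

\emph{Step 1: reduction to $P_\ph=2P$.} Suppose that $\nu^4=1$ and $\nu^2\notin T$. Then $\nu\ph$ maps $L_{P_\ph}$ onto $K(i)$, whose different has valuation $1$. On the other hand $d(\nu\ph)<2$, as $Q_{\nu\ph}$ is elementary. So the relative different has valuation less than $1$, and $\Sigma=\Tr_{L/L_{P_\ph}}$ does not map $\OL$ into $2\OL$. This contradicts $\Sigma/2\in\A$. Hence $N[2]\cap N^2\subseteq T$.

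A complement $T'$ of $T$ in $N[2]$ therefore meets $TN^2$ trivially, so $N=N'\times T'$ for some $N'\supseteq TN^2$, and $N'[2]=T$. Dually, $P=C\oplus E$, where $E\subseteq P_\ph$ is negligible and $C\cap P_\ph=2C$. The hypotheses pass to $C$, so we may assume that $P_\ph=2P$. This is a maximal split subgroup, since a larger one would give a point with smaller different. Thus the notation above applies. We have $f_\nu^*\in\A^\times$, and so $c_{\nu,\nu'}\in\A_T$.

\emph{Step 2: $r=2$.} Let $\nu$ have order $4$, and put $\tau=\nu^2$. By \eqref{e:fourier},
\[ \ph'(s_\nu\cdot y)=\tfrac{1+i}2(\nu\ph')(y-\tau y)+(\nu\ph')(\tau y) \]
for every point $\ph'$. So for $y\in\OL$ we have $s_\nu\cdot y\in\OL$ exactly when $v(y-\tau y)\ge1/2$. This holds for $y=\pi$, hence for all $y\in\OL$.

If $P$ is not exceptional, then $P=\langle\gamma_1\rangle\oplus\langle\gamma_2\rangle$ with orders at least $8$ and $4$. Take $\nu(\gamma_1)=1$ and $\nu(\gamma_2)=i$. Let $\ph'=\omega\ph$, where $\omega(\gamma_1)=\zeta_8$ and $\omega(\gamma_2)=1$. Then $Q_{\ph'}$ is $\Z/4$ or $\Z/4\oplus\Z/2$, so $d(\ph')\le9/4$. The subfield $K(\ph'(\alpha_{\gamma_1}))$ has different of valuation $2$. Either $\tau$ moves the factor $\ph'(L)$, or it induces a nontrivial automorphism fixing this subfield. Accordingly the idempotent or a uniformizer $y$ of that factor has $v(y-\tau y)\le1/4$, a contradiction.

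\emph{Step 3: if $r\ge3$, then $2P$ is cyclic.} Otherwise there are $\nu,\nu'$ of order $4$ with $\chi_\nu,\chi_{\nu'}$ independent. Write $c_{\nu,\nu'}=1+2g$. By lemma \ref{l:polar},
\[ g(\gamma+\delta)-g(\gamma)-g(\delta)\equiv\chi_\nu(\gamma)\chi_{\nu'}(\delta)+\chi_{\nu'}(\gamma)\chi_\nu(\delta)\pmod 2, \]
so $g$ is not additive modulo $2$. But $\Sigma/2\in4\M$, so $c_{\nu,\nu'}\in\OO[T]+4\M$. As $g(0)=0$, this makes $g$ congruent modulo $2$ to a linear combination of the functions $(\tau-1)/2$, which are additive modulo $2$.

\emph{Step 4: if $r\ge3$, then $4P=0$.} Otherwise $P=\bigoplus_{j=1}^r\langle\gamma_j\rangle$, where $\gamma_1$ has order at least $8$ and the other $\gamma_j$ have order $2$. Let $\nu(\gamma_1)=i$ and $\nu(\gamma_j)=1$ for $j>1$, and drop the subscript from $f_\nu,g_\nu,\chi_\nu$. Choose $y\in L_{2\gamma_1}$ with $\ph(y)=1$, and put $L'=L/(y^2+1)$. This direct factor of $L$ is graded by $P/4P$. The function $f$ is defined on $P/4P$, and it preserves $\D_{L'}^{-1}$ because $f^*\in\A$. Each point $\ph'$ of $L'$ has $Q_{\ph'}\cong\Z/4\oplus(\Z/2)^h$ with $h\ge1$, so $9/4\le d(\ph')<5/2$. Consequently
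\begin{equation}\label{e:test}
z\in L',\quad v(z)\ge3/4\quad\Longrightarrow\quad v(f\cdot z)>1/2.
\end{equation}

In $L'$ the element $\beta=\alpha_{\gamma_1}$ satisfies $\beta^4\in-1+4\OO$. Put $X=\beta-1$. For $j=2,3$ choose $\theta_j\in\OO$ such that $\theta_j^2$ lifts $\partial(\gamma_j)$. Then $\theta_2$, $\theta_3$ and $\theta_2+\theta_3$ are units. Put
\[ Z_j=\alpha_{\gamma_j}-1+\theta_j^2X^2+(\theta_j^2+\theta_j)X^3. \]
At each point of $L'$, lemma \ref{l:fourth} applies to $\beta$ (with $\theta_1=1$) and a square root of $\alpha_{\gamma_j}$. It gives $\alpha_{\gamma_j}-1\equiv\theta_j^2(X^2+X^2W)\pmod2$, whence $v(Z_j)\ge7/8$. So \eqref{e:test} applies to $z=Z_2Z_3/2$.

Let $R\subset L'$ be the $\OO$-span of the $\alpha_\gamma$. The functions $\chi$ and $\partial$ act as derivations of $R/2R$, and lemma \ref{l:polar} gives
\[ g\cdot(Z_2Z_3)\equiv\chi Z_2\;\partial Z_3+\partial Z_2\;\chi Z_3+\chi Z_2\;\chi Z_3\pmod{(2,Z_2,Z_3)R}. \]
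Here $\chi Z_j=(\theta_j^2+\theta_j)X^2\beta$, and $\partial Z_j$ has residue $\theta_j^2$. Up to terms of valuation exceeding $1/2$, it follows that $f\cdot z=z+g\cdot(Z_2Z_3)$ equals $\theta_2\theta_3(\theta_2+\theta_3)X^2$. So $v(f\cdot z)=1/2$, contrary to \eqref{e:test}.

Steps 3 and 4 show that $|2P|\le2$ when $r\ge3$, so $P$ is exceptional.
\end{proof}

\begin{proposition}\label{p:suff}
If $P$ is exceptional, then $\OL$ is free.
\end{proposition}
\begin{proof}
Suppose first that $4P=0$. Then $L$ is the product of the $F_\nu$, and $\A_{\pi_1}=\bigoplus_{\nu\in N/T}\A_Tf_\nu^*$ by \eqref{e:weak}. This is a ring if every $c_{\nu,\nu'}$ lies in $\A_T$. For $r=2$ that is so because $\A_T=\OO+2\Map(Q,\OO)$. For $r\ge3$ we have $|N/T|\le2$, and it suffices to show that $f_\nu^2\in\OO[T]$. In $F_\nu$ we have $\Tr(\pi_\nu\alpha_\gamma)=\alpha_\gamma\sum_{\tau\in T}\tau(\gamma)\tau(\pi_\nu)$. Squaring gives
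\[ \ell_\nu(\alpha_\gamma)^2=\nu(\gamma)^2\ph(\alpha_\gamma)^2\rho_\nu(\gamma),\qquad\rho_\nu=\sum_{\tau\in T}\frac{\Tr(\pi_\nu\,\tau(\pi_\nu))}{\Tr(\pi_\nu)^2}\,\tau\in\OO[T]. \]
As $\rho_\nu(0)=1$, the element $\rho_\nu$ is a unit of the local ring $\OO[T]$. Hence $f_\nu^2=\nu^2\rho_\nu/\rho_1\in\OO[T]$.

In the remaining case $L=L_C\otimes K(\alpha)$, where $C$ is cyclic with $q=2$ and $\alpha^2\in\OO^\times$. Identify $\OO_{L_C}\oplus\OO_{L_C}\alpha$ with $\B=\B_2\times\B_2$. Then $2\B\subseteq2\OL\subseteq\B$. Both $2\OL$ and $\B$ have trace $4\OO$ and are stable under multiplication by the $\alpha_\gamma$, so they span the same $\M$-module. As $\OL$ has only one block, lemma \ref{l:sandwich} applies.
\end{proof}

\begin{proposition}\label{p:units}
For $p$ odd, $\OL$ is free if and only if $P$ is split or cyclic. For $p=2$, it is free if and only if $P=C\oplus E$ with $E$ negligible and $C$ split, cyclic or exceptional.
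\end{proposition}
\begin{proof}
Sufficiency follows from propositions \ref{p:reduce}, \ref{p:cyclic} and \ref{p:suff}. Suppose that $\OL$ is free, and let $S$ be as in lemma \ref{l:blocks}. Propositions \ref{p:oneblock} and \ref{p:nec} deal with the case $S=P$. Otherwise $P/S$ is cyclic of order $m>1$, generated by $\gamma$, say. By lemma \ref{l:free}, $\OL=\OO_{L_S}[\alpha_\gamma]$, and $\OO_{L_S}$ is free with only one block. By lemma \ref{l:max}, $\alpha_\gamma^m-1$ is a uniformizer of every factor of $L_S$. In particular each factor is generated by one homogeneous element, so $S$ is split by propositions \ref{p:diff} and \ref{p:oneblock}.

Thus $L_S=K[S]$, and $\alpha_\gamma^m$ is the group element $m\gamma$ times a scalar in $1+p\OO$. Let $\nu$ be a character of $S$ with values not all in $K$. The uniformizer condition says that $\nu(m\gamma)$ has the same order as $\nu$. For $p$ odd this gives $S=\langle m\gamma\rangle$, so $P$ is cyclic. For $p=2$ it shows that $S/\langle m\gamma\rangle$ is elementary, and that $m\gamma$ has maximal order in $S$ unless $2S=0$. In either case $S=\langle m\gamma\rangle\oplus E$ with $E$ negligible, and $P=\langle\gamma\rangle\oplus E$.
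\end{proof}

\section{Local Hopf-Galois module structure}\label{s:local}

We return to an arbitrary group $\Gamma$, and examine conditions (F) and (G) when $e\ge2$. The results of sections \ref{s:ram} and \ref{s:units} are applied to $L_P$.

\begin{proposition}\label{p:F1}
Suppose that $e\ge2$ and that {\rm(F)} holds. If $p$ is odd, then $P$ is zero, or cyclic and not split. If $p=2$, then $P=C\oplus E$ with $C$ cyclic and $E$ negligible.
\end{proposition}
\begin{proof}
As $\I_0$ is free, we may assume, after discarding a negligible summand if $p=2$, that $P$ is split, cyclic or exceptional. Let $s=\lfloor e/2\rfloor/e\in[1/3,1/2]$.

Suppose that $P$ is exceptional of rank $r$. On the factors $F_\nu$ the ideal $\I_s$ has valuation $h/2^r$ with $2\le h\le2^{r-1}$. The other factors have different of valuation at least $2$, so $\Tr(\I_s)=4\OO$. On $F_\nu$, the ideal $\mathfrak c$ attached to $\I_s$ therefore has valuation $1+(2-h)/2^r>1/2$. Hence $S\subseteq2P$, contrary to lemma \ref{l:blocks}.

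Suppose that $P$ is split. Identify $L_P$ with $\Map(P,K)$ as in the proof of proposition \ref{p:reduce}. The functions in $\I_s$ take values in $p\OO$, so the constant $p$ is primitive. The associated order of $\I_s$ thus consists of the functions whose Fourier coefficients have valuation at least $s-1$, where $-1<s-1\le-1/2$.

If $p$ is odd and $P\ne0$, take $\nu$ of order $p$. The order contains $f(\gamma)=\Tr_{K(\zeta_p)/K}\big(\nu(\gamma)/(\zeta_p-1)\big)$, and $f(\gamma)-f(0)=p-1$ when $\nu(\gamma)=\zeta_p$. So $\OO[f]$ contains an idempotent of $\Map(P/\ker\nu,\OO)$ other than $0$ and $1$. Its mean value has valuation $-1$, a contradiction. If $p=2$ and $2P$ is not cyclic, take $\nu,\nu'$ of order $4$ with $\nu^2\ne\nu'^2$. The order contains $s_\nu$ and $s_{\nu'}$, but their product has the Fourier coefficient $i/2$, again a contradiction. So $2P$ is cyclic, as required.
\end{proof}

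\begin{proposition}\label{p:F2}
Let $e\ge2$, and let $P$ be cyclic, with $q$ and $t$ as in proposition \ref{p:cyclic}.
\begin{enumerate}
\item If $p$ is odd and $q>1$, then {\rm(F)} holds if and only if $p=q=3$ and $e=2$.
\item If $p=2$, then {\rm(F)} holds when $q=1$ or $e=2$, and fails when $q\ge4$ and $e\ge4$.
\item If $p=2$, $q>1$ and $e$ is odd, then {\rm(F)} holds if and only if $t\le1$ and either $q=2$ or $(q,e)=(4,3)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use the identification in proposition \ref{p:cyclic}, and take $0<s<1$.

Suppose that $p=2$ and $q=1$. We may assume that $P\ne0$. Then $2\B_1\subseteq\I_s\subseteq\B_1\cap2\M=2\B_2$, so $\frac12\I_s$ lies between $2\B_2$ and $\B_2$ and contains $1$. We have $\Tr(\I_s)=2\OO$. Also $\Tr((z-1)\I_s)\subseteq4\OO$, as one checks on the factors $K$, $K(i)$ and $K(\zeta_{2^c})$ for $c\ge3$, whose differents have valuations $0$, $1$ and $c-1$. So $\I_s$ has only one block, and is free by lemma \ref{l:sandwich}.

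From now on let $q>1$. Multiplication by $z$ acts on $\M/p\M$ by translation, and makes it a uniserial module. Let $V_D$ be its submodule of dimension $D$; thus $V_1$ consists of the constants. With $D=\lfloor q(1-s)\rfloor$ we have
\[ (z-1)^{q-D}\OO_{F_0}\subseteq\I_s\subseteq(z-1)^{q-D}\I_0. \]
Both $\OO_{F_0}$ and $\I_0$ have image $V_q$, so $\I_s$ has image $V_D$. If $D\ge1$ and $\I_s$ is free, then $D$ is the number of blocks, which is a power of $p$. For $s=1/e$ we have $\lfloor q/2\rfloor\le D<q$, so (F) implies
\[ \lfloor q(1-1/e)\rfloor\le q/p. \]
For $p$ odd this forces $p=q=3$ and $e=2$. For $p=2$ it forces $e=2$, or $q=2$, or $(q,e)=(4,3)$.

Let $p=q=3$, and put $J=\bigoplus_{j<3}z^j(\I_{1/2}\cap K[y])$. On $F_c$ with $c\ge1$, both $J$ and $\I_{1/2}$ equal $\sqrt{-3}\,\OO_{F_c}$. On $F_0$ they are $3\OO_{F_0}$ and $\OO\one_P+3\OO_{F_0}$. So $\I_{1/2}=\OO\one_P+J$. Now $J$ is closed under pointwise multiplication, being defined by Fourier coefficients of valuation at least $1/2$ on each coset of $3P$. Hence $\I_{1/2}$ is a ring, which proves (1).

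Let $p=2$. If $D=1$, then $\I_s$ is free by lemma \ref{l:sandwich}. This covers $(q,s)=(2,1/2)$ and $(4,2/3)$. For general $q$, the subgroup $P'=(q/2)P$ has largest split subgroup of index $2$, and each factor of $L_{P'}$ has an element of valuation $1/2$. So $\I_{1/2}=\bigoplus_{j<q/2}z^j(\I_{1/2}\cap L_{P'})$ is free, which completes (2). If $t\le1$, all factors have degree $q$ and $\I_s=\I_{\lceil qs\rceil/q}$. This gives the sufficiency in (3).

Finally let $t\ge2$, with $e$ odd. If $(q,e)=(4,3)$, take $s=1/3$; the blocks of $\I_s$ are then the cosets of $2P$. If $q=2$, take $s=(e+1)/(2e)$; then $2\Map(\Z/2,\OO)\subseteq\I_s\subseteq2\M$, so the constant $2$ is primitive. In both cases freeness would imply that $\one_{2P}$ preserves $\I_s$. As $z$ is a unit, the component of $\I_s$ in $F_2$ would then be extended from the subfield $K(z^2)$ of index $2$. But this component is $\PP_{F_2}^{\lceil2qs\rceil}=\PP_{F_2}^3$.
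\end{proof}

\begin{proposition}\label{p:G}
Let $p=2$, let $e$ be even, and let $P=C\oplus E$ with $C$ cyclic and $E$ negligible.
\begin{enumerate}
\item If $P$ is negligible, then {\rm(G)} holds.
\item If {\rm(G)} holds, then $e$ divides the degree of every factor $F\ne K$ of $L_C$.
\item Let $e=2$. If $\Gamma_2/E$ is cyclic, then {\rm(G)} holds exactly when $K(i)$ is not a factor of $L_C$. Otherwise it holds exactly when all factors of $L_C$ have degree at most $2$.
\end{enumerate}
\end{proposition}
\begin{proof}
In (1), $L$ is a product of $\Gamma/P$-graded algebras, each covered by the case $P=0$ of proposition \ref{p:reduce}.

The algebras $L_P$ and $L_C$ have the same factors, up to multiplicity. Let $F$ be one of degree $m>1$. Choose a homogeneous $\xi\in L_{\Gamma_2}$ with $\xi^2=2\alpha_\delta$, where $\delta\in P$ and $\alpha_\delta$ is normalized. Choose $b\in F$ such that $u=\xi^2/b^2\in1+\PP_F$. In $F[\xi]=F\oplus F\xi$ we then have $v(\xi/b-1)\ge1/(2m)$. If $e\nmid m$, there are $z\in F$ and a homogeneous $\alpha\in L$ with $-1/(2m)\le v(z\alpha)<0$. Then $z\alpha(\xi/b-1)$ is integral but $z\alpha$ is not, so (G) fails. This proves (2).

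Let $e=2$. Condition (G) says that $\OO_F[\xi/b]$ is maximal for each $F\ne K$; for $F=K$ the order $\OO[\xi]$ is always maximal. By lemma \ref{l:max}, the condition is that $u-1$ be a uniformizer of $F$. Let $\gamma$ generate $C$, and write $\delta\equiv j\gamma\pmod E$. The group $\Gamma_2/E$ is cyclic exactly when $j$ is odd. In $F$ we have $\alpha_\gamma^m=1+2c$ with $c\in\OO^\times$, and the uniformizer $\pi=\alpha_\gamma-1$ satisfies $\pi^m\equiv2(c+\pi^{m/2})\pmod4$. Taking $b\in\OO^\times\pi^{m/2}$, we find
\[ u\equiv1+j\pi+c^{-1}\pi^{m/2}\pmod{\pi^2}. \]
For $j$ even, $u-1$ is a uniformizer exactly when $m=2$. For $j$ odd, it is a uniformizer unless $m=2$ and $c\equiv1\pmod2$, that is, unless $F=K(i)$.
\end{proof}

We can now give the local classification. Recall that $e$ is the order of the image of $\bar v:\Gamma\to\Q/\Z$, and $P$ is the Sylow $p$-subgroup of its kernel. In global terms, a subgroup $S$ is split at $\p$ when $L_S$ has an unramified prime above $\p$, and the degrees of the factors of $L_S\otimes\breve K_\p$ are the ramification indices above $\p$ in $L_S$.

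\begin{theorem}\label{t:local}
Let $L/K$ be a radical extension of number fields, graded by $\Gamma$. Let $\p\mid p$ be a prime of $K$ that is unramified over $\Q$, and apply the preceding definitions to $L\otimes_K\breve K_\p$.

If $p$ is odd, then $\OO_{L,\p}$ is free over $\A_\p$ if and only if one of the following holds:
\begin{enumerate}
\item $P=0$;
\item $e=1$, and $P$ is split or cyclic;
\item $p=3$, $e=2$, $P$ is cyclic, and its largest split subgroup has index $3$.
\end{enumerate}

If $p=2$, then $\OO_{L,\p}$ is free over $\A_\p$ if and only if there is a decomposition $P=C\oplus E$, with $E$ split and $2E=0$, for which one of the following holds:
\begin{itemize}
\item[(a)] $C=0$;
\item[(b)] $e=1$, and $C$ is split, cyclic or exceptional;
\item[(c)] $e=2$, $\Gamma_2/E$ is cyclic, and $\breve K_\p(i)$ is not a factor of $L_C\otimes\breve K_\p$;
\item[(d)] $e=2$, $C$ is cyclic, $\Gamma_2/E$ is not, and all factors of $L_C\otimes\breve K_\p$ have degree at most $2$;
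\item[(e)] $e$ is odd, $C$ is cyclic, and either $C$ is split or all factors of $L_C\otimes\breve K_\p$ have degree $2$;
\item[(f)] $e=3$, $C$ is cyclic, and all factors of $L_C\otimes\breve K_\p$ have degree $4$.
\end{itemize}
\end{theorem}
\begin{proof}
We use proposition \ref{p:reduce}. The case $e=1$ is proposition \ref{p:units}, so let $e\ge2$. If $p$ is odd or $e$ is odd, propositions \ref{p:F1} and \ref{p:F2} show that (F) is equivalent to the listed conditions. In each of these cases $P=0$ or $p\nmid e$, so (G) holds.

Let $p=2$ and let $e$ be even. By proposition \ref{p:F1} we may assume that $P=C\oplus E$ with $C$ cyclic and $E$ negligible. If $P$ is negligible, then (F) and (G) hold; this is case (a). Otherwise freeness forces $e=2$. Indeed, for $q\ge4$ this is proposition \ref{p:F2}(2), and for $q\le2$ there is a quadratic factor, so proposition \ref{p:G}(2) applies. For $e=2$ condition (F) always holds, and proposition \ref{p:G}(3) gives (c) and (d).
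\end{proof}

For example, local freeness fails at $3$ for $\Q(\sqrt[3]2,\sqrt[3]3)$, where $e=|P|=3$. It fails at $2$ for $\Q(\sqrt[4]{12})$, where $e=2$, $\Gamma$ is cyclic, and $L_P=\Q(\sqrt3)$ gives the factor $\breve\Q_2(i)$.

\section{Global Hopf-Galois module structure}\label{s:global}

We pass from local to global freeness by comparing $\OL$ with its span under the maximal order of $H$. This is the method of Bley and Johnston \cite{BJ}, which is also used in \cite{Truman}.

\begin{theorem}\label{t:global}
Let $L=\bigoplus_{\gamma\in\Gamma}K\alpha_\gamma$ be a radical extension of number fields of degree $n$, and suppose that the primes dividing $n$ are unramified in $K$. Then $\OL$ is a free $\A$-module if and only if
\begin{enumerate}
\item every prime $\p\mid n$ satisfies the condition of theorem \ref{t:local}, and
\item the fractional ideals $\mathfrak b(\alpha_\gamma)$ of \eqref{e:b} have generators $b_\gamma$ such that
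\[ \sum_{\gamma\in\Gamma}\frac{\alpha_\gamma}{b_\gamma}\equiv0\pmod{n\OL}. \]
\end{enumerate}
The free generators of $\OL$ are then exactly the elements $n^{-1}\sum_\gamma\alpha_\gamma/b_\gamma$ arising in {\rm(2)}. The same statements hold for an arbitrary number field $K$ if {\rm(1)} is replaced by the freeness of $\OO_{L,\p}$ over $\A_\p$ for all $\p\mid n$.
\end{theorem}
\begin{proof}
If $\p\nmid n$, then $P=0$, so $\OO_{L,\p}$ is free by proposition \ref{p:reduce}. By theorem \ref{t:local}, either form of (1) is thus equivalent to local freeness. Assume that it holds. By lemma \ref{l:free}(1), an element $x\in\OL$ generates $\OL$ exactly when $\OO_Kx_\gamma=\one_\gamma\OL$ for all $\gamma$. By \eqref{e:trace} and lemma \ref{l:b}, $\one_\gamma\OL=n^{-1}\alpha_\gamma\mathfrak b(\alpha_\gamma)^{-1}$.
\end{proof}

Suppose that $L=K(\sqrt[p]{a})$ has prime degree $p$, with $K$ arbitrary, and let $\p\mid p$. If $a$ is a $p$th power in $\breve K_\p$, then $\OO_{L,\p}$ is free by proposition \ref{p:reduce}. If not, then $L_\p/K_\p$ is a totally ramified field extension of degree $p$, for which freeness is decided in \cite{BBF,GM2}. So in prime degree theorem \ref{t:global} gives a criterion over every base field. In the tame case only the first alternative occurs, and lemma \ref{l:b} recovers the criterion of section \ref{s:old}.

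\begin{corollary}
Let $L=K(\sqrt[n]{a})$ have odd degree $n$, and suppose that the primes dividing $n$ are unramified in $K$. Then $\OL$ is locally free over $\A$ if and only if, for each prime $p\mid n$ and each $\p\mid p$, either $p\nmid v_\p(a)$ or $n\mid v_\p(a)$.
\end{corollary}
\begin{proof}
Here $P$ is cyclic and $e\ne2$. The two alternatives say that $P=0$ and that $e=1$ respectively.
\end{proof}

Over $\Q$ the generators $b_\gamma$ are unique up to sign, and for a squarefree radicand we can solve the congruence in theorem \ref{t:global}.

\begin{corollary}\label{c:pure}
Let $L=\Q(\sqrt[n]{a})$, where $n\ge2$ and $a\ne\pm1$ is squarefree. Let $m$ be the product of the odd primes $p\mid n$ with $a^{p-1}\equiv1\pmod{p^2}$, multiplied by $4$ if $4\mid n$ and $a\equiv1\pmod8$. Then $\OL$ is locally free over $\A$, and it is free if and only if $a\equiv\pm1\pmod m$.
\end{corollary}
\begin{proof}
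If $p\mid a$, then $P=0$. Otherwise $e=1$ and $P$ is cyclic. So $\OL$ is locally free.

Let $p^{t_p}$ be the order of the largest split subgroup of $P$, and put $\Delta=\prod_pp^{t_p}$ and $\alpha=\sqrt[n]a$. The primes dividing $m$ are the odd $p$ with $t_p\ge1$, together with $2$ if $t_2\ge2$. By propositions \ref{p:reduce} and \ref{p:cyclic}, the projection of $\OL$ to $\Q\alpha^j$ is $\Delta^{-1}\Z\alpha^j$ for $0\le j<n$. Thus $\OL$ is free exactly when $\Delta^{-1}\sum_{j<n}\varepsilon_j\alpha^j$ is integral for some signs $\varepsilon_j$.

Fix $p$ with $t=t_p\ge1$, and write $a=w^{p^t}$ in $\breve\Q_p$. By proposition \ref{p:cyclic}, integrality at $p$ means that for each $j<n/p^t$ the function
\[ h\longmapsto\varepsilon_{j+hn/p^t}\,w^h\qquad(0\le h<p^t) \]
lies in $\B_1$. This ring consists of the integral functions with $f(h)\equiv f(h')\pmod{p^{1+v_p(h-h')}}$ for $h\ne h'$, as one sees by writing $f-f(0)$ as the sum over $1\le c\le t$ of the functions $f(h\bmod p^c)-f(h\bmod p^{c-1})$. In particular $h\mapsto u^h$ is a unit of $\B_1$ whenever $u\equiv1\pmod p$.

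For odd $p$, integrality is therefore equivalent to the existence of a sign $\sigma_p\equiv a\pmod p$ together with
\begin{equation}\label{e:signs}
\varepsilon_{j+n_p}=\sigma_p\varepsilon_j\qquad(0\le j<n-n_p),
\end{equation}
where $n_p=n/p^t$. For $p=2$ there is no condition if $t=1$. If $t\ge2$ the condition is \eqref{e:signs} with $n_2=n/2^{t-1}$ and $\sigma_2=1\equiv a\pmod4$. It remains to show that the conditions \eqref{e:signs} for $p\mid m$ are compatible exactly when the $\sigma_p$ agree.

If all $\sigma_p$ equal $1$, take $\varepsilon_j=1$. If all equal $-1$, take $\varepsilon_j=(-1)^{\lfloor j\Delta'/n\rfloor}$, where $\Delta'$ is the odd part of $\Delta$. Conversely, suppose that \eqref{e:signs} holds for distinct primes $p,p'\mid m$, with $p$ odd. We have $n_p+n_{p'}\le n$. Starting at $j=0$, repeatedly add $n_p$ if $j<n_{p'}$, and subtract $n_{p'}$ otherwise. This is a rotation of $\Z/(n_p+n_{p'})$. Since $n/n_p$ and $n/n_{p'}$ are coprime, it returns to $0$ after $n/n_p$ additions and $n/n_{p'}$ subtractions. Hence $\sigma_p^{n/n_p}\sigma_{p'}^{n/n_{p'}}=1$. The first exponent is odd, and so is the second unless $p'=2$, when $\sigma_{p'}=1$. Therefore $\sigma_p=\sigma_{p'}$.
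\end{proof}

For instance, the rings of integers of $\Q(\sqrt[3]{17})$ and $\Q(\sqrt[4]{17})$ are free over their associated orders. That of their compositum $\Q(\sqrt[12]{17})$ is locally free but not free, since $m=12$.

\end{document}
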